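\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cS}{\mathcal S}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\im}{\operatorname{Im}}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\begin{document}

\title[Lorentz exponents in uniform Sobolev inequalities]{Optimal Lorentz exponents in uniform Sobolev inequalities for non-elliptic operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{35B45, 42B15, 46E30}
\keywords{Uniform Sobolev inequality, non-elliptic, weak type estimate}

\begin{abstract}
Let $P(D)$ be a second order operator on $\R^d$, $d\ge3$, whose principal part $Q(D)$ is real, non-degenerate and non-elliptic. We find all $p,q,r,s$ for which $\|u\|_{L^{q,s}}\le C\|P(D)u\|_{L^{p,r}}$ holds uniformly in the lower order terms. At the two endpoints, where Jeong, Kwon and Lee obtained restricted weak type bounds, the optimal estimates are $L^{p,q}$-$L^{q,\infty}$ and $L^{p,1}$-$L^{q,p}$. They imply weak type and restricted strong type bounds, respectively. We also find all uniform Lorentz space estimates for $(Q(D)+z)^{-1}$, $|z|\ge1$. Their range is a hexagon which strictly contains the previously known trapezoid.
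\end{abstract}

\maketitle

\section{Introduction}
Fix $d\ge3$ and $1\le k\le d-1$, and put
\[
Q(\xi)=-\xi_1^2-\dots-\xi_k^2+\xi_{k+1}^2+\dots+\xi_d^2,\qquad P(D)=Q(D)+a\cdot D+b,
\]
where $D=-i\nabla$, $a\in\C^d$ and $b\in\C$. The subject of this paper is the inequality
\begin{equation}\label{Sob}
\|u\|_{q,s}\le C\|P(D)u\|_{p,r},\qquad u\in\cS(\R^d),
\end{equation}
with $C$ independent of $a$ and $b$. Here $\|\cdot\|_{p,r}$ is the norm of the Lorentz space $L^{p,r}(\R^d)$. To describe the exponents we use the points
\begin{gather*}
B=\Big(\frac d{2(d-1)},\frac{(d-2)^2}{2d(d-1)}\Big),\qquad
H=\Big(\frac{d+1}{2d},\frac{(d-1)(d-2)}{2d^2}\Big),\\
C=\Big(\frac{d+1}{2d},\frac{(d-1)^2}{2d(d+1)}\Big),
\end{gather*}
and their duals, given by $(x,y)'=(1-y,1-x)$. Closed and open segments are written $[X,Y]$ and $(X,Y)$.

Kenig, Ruiz and Sogge \cite{KRS} proved the $L^p$-$L^q$ form of \eqref{Sob} at the midpoint of $[B,B']$. Jeong, Kwon and Lee \cite[Theorem 1.1]{JKL} showed that it holds exactly when $(1/p,1/q)\in(B,B')$, and they proved the restricted weak type estimate ($r=1$, $s=\infty$) at $B$ and $B'$. So the Lebesgue range cannot be enlarged, and what remains is the behavior at the endpoints. For the wave equation with zero data and no lower order terms, Bez, Cunanan and Lee \cite{BCL} later obtained an estimate at $B'$ from $L^p$ into $L^{q,\infty}_tL^q_x$. That space neither contains nor is contained in $L^{q,\infty}(\R^d)$. To our knowledge, no case of \eqref{Sob} at $B$ or $B'$ other than $r=1$, $s=\infty$ has been known.

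Our main theorem settles all cases.

\begin{thm}\label{main}
Let $1<p,q<\infty$ and $1\le r,s\le\infty$. Then \eqref{Sob} holds uniformly in $a$ and $b$ if and only if one of the following is true:
\begin{enumerate}
\item[(i)] $(1/p,1/q)\in(B,B')$ and $r\le s$;
\item[(ii)] $(1/p,1/q)=B$, $r=1$ and $s\ge p$;
\item[(iii)] $(1/p,1/q)=B'$, $r\le q$ and $s=\infty$.
\end{enumerate}
\end{thm}

The sufficiency of (i) already follows from \cite{JKL} by interpolation. The new estimates are (ii) and (iii). Since $p<q$, they include
\begin{align*}
\|u\|_{q,\infty}&\le C\|P(D)u\|_{p}, &(p,q)&=\big(\tfrac{2d(d-1)}{d^2+2d-4},\tfrac{2(d-1)}{d-2}\big),\\
\|u\|_{q}&\le C\|P(D)u\|_{p,1}, &(p,q)&=\big(\tfrac{2(d-1)}{d},\tfrac{2d(d-1)}{(d-2)^2}\big).
\end{align*}

The endpoint bounds in \cite{JKL} come from summing dyadic pieces by Bourgain's argument \cite{Bo}, which uses only the size of each piece. We show in addition that different pieces cannot be large on the same set. The kernel of one piece lives where $|Q(x)|$ is small, the multiplier of another lives where $|Q(\xi)+z|$ is small, and an uncertainty principle gives a gain for their product. The idea of improving a restricted weak type bound through near disjointness is due to Christ \cite{Ch}, who used it for a positive Radon-like operator; see also Stovall \cite{Sto}. Uncertainty principles for the level sets of quadratic forms go back to Shubin, Vakilian and Wolff \cite{SVW}; see also Demange \cite{De}. We prove the versions we need.

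\medskip
\noindent\textit{Uniform resolvent estimate.}
As in \cite{KRS,JKL}, the central case is
\begin{equation}\label{res}
\|u\|_{q,s}\le C\|(Q(D)+z)u\|_{p,r},\qquad u\in\cS(\R^d),\quad |z|\ge1,
\end{equation}
with $C$ independent of $z\in\C$. In \cite[Theorem 1.2]{JKL} the $L^p$-$L^q$ bound was proved on the trapezoid $BCC'B'$ without its vertices, and the restricted weak type bound at the vertices. This range is not optimal. Let $\mathfrak H$ be the closed hexagon $BHCC'H'B'$, that is, the set of $(1/p,1/q)$ with
\begin{equation}\label{hex}
\begin{gathered}
\frac2{d+1}\le\frac1p-\frac1q\le\frac2d,\qquad \max\Big(\frac1{p'},\frac1q\Big)\le\frac{d-1}{2d},\\
\frac{d-2}q\le\frac d{p'},\qquad \frac{d-2}{p'}\le\frac dq .
\end{gathered}
\end{equation}

\begin{thm}\label{resthm}
Let $1<p,q<\infty$ and $1\le r,s\le\infty$. Then \eqref{res} holds if and only if $(1/p,1/q)\in\mathfrak H$ and $r,s$ satisfy the condition in the following table.
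\[
\begin{array}{l|l}
\text{position of }(1/p,1/q)&\text{condition}\\ \hline
\text{interior of }\mathfrak H&\text{none}\\
(B,B'),\ (C,C'),\ (B,H),\ (B',H')&r\le s\\
(H,C)&r=1\\
(H',C')&s=\infty\\
B,\ H,\ C&r=1,\ s\ge p\\
B',\ H',\ C'&r\le q,\ s=\infty
\end{array}
\]
\end{thm}

In particular, the $L^p$-$L^q$ estimate holds precisely on $\mathfrak H$ with $[H,C]$, $[H',C']$, $B$ and $B'$ removed.

\begin{rem}
In \cite{KRS,JKL} the first order terms are removed by a Littlewood--Paley argument. We use instead an identity which writes $1/P$ as an average of resolvents (Proposition \ref{avg}). It loses nothing in the second Lorentz exponents.
\end{rem}

Section 2 contains a summation lemma and two uncertainty inequalities. In Section 3 we estimate the resolvent at the vertices of $\mathfrak H$ and derive the necessary conditions. The theorems are proved in Section 4, and Section 5 gives two applications to elliptic operators.

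\medskip
\noindent\textit{Notations.}
Implicit constants in $\lesssim$ and $\sim$ never depend on $a$, $b$, $z$, or on the functions and scales involved. We write $\widehat f(\xi)=\int e^{-ix\cdot\xi}f(x)dx$, $x=(\tilde x,x_d)$, and
\[
w(t)=(1+t^2)^{-1},\qquad R_z=(Q(D)+z)^{-1}\quad(z\notin\R).
\]
We use freely that $L^{p,r}$ is normable for $1<p<\infty$, $1\le r\le\infty$, together with duality and real interpolation of these spaces \cite{BL}.

\section{Preliminaries}

\subsection{A summation lemma}
Under \eqref{s1} alone, the next lemma with $L^{p,1}$ in place of $L^{p,q}$ is Bourgain's argument. The improvement comes from \eqref{s2}.

\begin{lem}\label{sum}
Let $\gamma,\delta>0$ and $1<p_0<\infty$, and define $p,q$ by
\[
q=2+\frac1\gamma,\qquad \frac1{p'}=\frac2{q\,p_0'} .
\]
Suppose that linear operators $T_j$, $j\in\Z$, satisfy
\begin{gather}
\|T_jf\|_\infty\lesssim2^{\gamma j}\|f\|_1,\qquad \|T_jf\|_2\lesssim2^{-j/2}\|f\|_{p_0},\label{s1}\\
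\|T_jf\cdot T_lg\|_2\lesssim2^{-\delta(j-l)}2^{\gamma j}2^{-l/2}\|f\|_1\|g\|_{p_0},\qquad j\ge l.\label{s2}
\end{gather}
Then $\big\|\sum_j|T_jf|\big\|_{q,\infty}\lesssim\|f\|_{p,q}$ for $f\in L^1\cap L^\infty$.
\end{lem}

\begin{proof}
We may take the implicit constants in the hypotheses to be $1$. Let $t_m=2^{(\gamma+1/2)p_0'm}$ and let $f^*$ be the decreasing rearrangement of $f$. Write $f=\sum_{m\in\Z}c_mf_m$, where
\[
c_m=t_m^{1/p}f^*(t_{m-1}),\qquad c_mf_m=f\chi_{\{f^*(t_m)<|f|\le f^*(t_{m-1})\}},
\]
and $f_m=0$ if $c_m=0$. Then $\|c\|_{\ell^q}\sim\|f\|_{p,q}$. Also $|f_m|\le t_m^{-1/p}$, and $f_m$ vanishes off a set of measure at most $t_m$. By the choice of exponents,
\[
\|f_m\|_1\le2^{\gamma m},\qquad\|f_m\|_{p_0}\le2^{-m/2}.
\]
Set $u_{m,n}=|T_{n-m}f_m|$ and $U_m=\sum_nu_{m,n}$. Then $\sum_j|T_jf|\le\sum_mc_mU_m$, and
\[
\|u_{m,n}\|_\infty\le2^{\gamma n},\qquad\|u_{m,n}\|_2\le2^{-n/2}.
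\]

We claim that there is an $\e>0$ such that, for all $m,m'\in\Z$ and $\alpha>0$,
\begin{equation}\label{min}
|\{\min(U_m,U_{m'})>\alpha\}|\lesssim2^{-\e|m-m'|}\alpha^{-q}.
\end{equation}
Let $N$ be the largest integer with $\sum_{n\le N}2^{\gamma n}\le\alpha/3$. Then $2^{\gamma N}\sim\alpha$ and $\alpha^{-2}2^{-N}\sim\alpha^{-q}$. For an integer $L\ge0$ put
\[
V_m=\sum_{N<n\le N+L}u_{m,n},\qquad W_m=\sum_{n>N+L}u_{m,n}.
\]
On the set in \eqref{min} we have $W_m>\alpha/3$, or $W_{m'}>\alpha/3$, or $V_mV_{m'}>\alpha^2/9$. Since $\|W_m\|_2^2\lesssim2^{-N-L}$, the first two alternatives occur on a set of measure $O(2^{-L}\alpha^{-q})$. If $N<n,n'\le N+L$, the indices $n-m$ and $n'-m'$ differ by at least $|m-m'|-L$. Applying \eqref{s2} with the larger of them as $j$, we get
\[
\|V_mV_{m'}\|_2\le L^22^{-\delta(|m-m'|-L)}2^{\gamma(N+L)}2^{-N/2}.
\]
So the third alternative occurs on a set of measure
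\[
O\big(L^42^{2(\gamma+\delta)L-2\delta|m-m'|}\alpha^{-q}\big).
\]
The choice $L=\lfloor\frac{\delta}{2(\gamma+\delta)}|m-m'|\rfloor$ proves \eqref{min}.

Next we have the pointwise inequality
\[
\sum_mc_mU_m\le\sum_{h\in\Z}Z_h,\qquad Z_h=\sup_m\min(c_mU_m,c_{m+h}U_{m+h}).
\]
For a finite sum this is seen by taking the index $m$ of the largest term, and the general case follows by monotone convergence. By \eqref{min},
\[
|\{Z_h>\alpha\}|\lesssim2^{-\e|h|}\alpha^{-q}\sum_m(c_m+c_{m+h})^q .
\]
Hence $\|Z_h\|_{q,\infty}\lesssim2^{-\e|h|/q}\|c\|_{\ell^q}$. Summing in $h$ finishes the proof.
\end{proof}

\subsection{Uncertainty inequalities for $Q$}
For $\mu,\la>0$ and $z\in\C$, let
\[
\Gamma(\mu,\la)=\big\|w(Q(x)/\mu)\;w(|Q(D)+z|/\la)\big\|_{L^2\to L^2}.
\]
Here the first factor is a multiplication operator and the second is a Fourier multiplier.

\begin{lem}\label{up1}
We have $\Gamma(\mu,\la)\lesssim(\mu\la)^{1/4}$.
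\end{lem}

\begin{proof}
After a rotation in the $(x_1,x_d)$-plane, $Q(x)=2x_1x_d+Q_0(x')$ with $x'=(x_2,\dots,x_{d-1})$. The operators $D_1$ and $x_d$ commute. For $\vartheta>0$ let $\Pi$ be their joint spectral projection to $\{|\xi_1|\le\vartheta|x_d|\}$. In one variable, the Hilbert--Schmidt norm gives $\|F(x)G(D)\|_{2\to2}\le\|F\|_2\|G\|_2$.

Use this in the variable $x_1$, with $(x',x_d)$ fixed. The two functions have squared $L^2$ norms $O(\mu/|x_d|)$ and $O(\vartheta|x_d|)$. Therefore
\[
\|w(Q(x)/\mu)\,\Pi\|_{2\to2}\lesssim(\mu\vartheta)^{1/2}.
\]
Now take the Fourier transform in $(x_1,x')$ and use the same bound in the variable $x_d$, with $(\xi_1,\xi')$ fixed. The squared norms are $O(|\xi_1|/\vartheta)$ and $O(\la/|\xi_1|)$. Therefore
\[
\|(I-\Pi)\,w(|Q(D)+z|/\la)\|_{2\to2}\lesssim(\la/\vartheta)^{1/2}.
\]
Since $|w|\le1$, we obtain $\Gamma\lesssim(\mu\vartheta)^{1/2}+(\la/\vartheta)^{1/2}$. Take $\vartheta=(\la/\mu)^{1/2}$.
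\end{proof}

Near the hyperboloids we need a stronger bound. It rests on the following variant of the trace theorem, in which $Q(D)$ plays the role of the Laplacian.

\begin{lem}\label{trace}
For $\mu\ge1$, $3/4\le|t|\le5/4$ and $g\in\cS(\R^d)$,
\[
\int|g|^2\,\delta(Q-t)\,d\xi\lesssim\mu^{1/2}\big(\|g\|_2^2+\mu^{-2}\|Q(D)g\|_2^2\big).
\]
\end{lem}

\begin{proof}
By dilation, by changing the sign of $Q$, and by Fatou's lemma, we may assume $t=1$ and $g\in C_c^\infty$. Put $\ell=\mu^{-1/2}\le1$. We first show that, uniformly in $\kappa\in\R$,
\begin{equation}\label{ode}
|\phi(0)|^2\lesssim\ell^{-1}\int_{-\ell}^\ell|\phi|^2+\ell^3\int_{-\ell}^\ell|\phi''+\kappa\phi|^2,\qquad\phi\in H^2(-\ell,\ell).
\end{equation}
Let
\[
E(y)=\frac{\sin(\sqrt\kappa\,|y|)}{2\sqrt\kappa}\quad(\kappa\ge-\ell^{-2}),\qquad
E(y)=-\frac{e^{-\sqrt{-\kappa}\,|y|}}{2\sqrt{-\kappa}}\quad(\kappa<-\ell^{-2}),
\]
with $E(y)=|y|/2$ for $\kappa=0$. Then $E''+\kappa E=\delta$, and on $[-\ell,\ell]$ we have $|E|\lesssim\ell$ and $|E'|\lesssim1$. Take $\chi\in C_c^\infty(-1,1)$ equal to $1$ near $0$. Then $(\partial^2+\kappa)(\chi(\cdot/\ell)E)-\delta$ is a function of size $O(1/\ell)$ supported in $(-\ell,\ell)$. Pairing with $\phi$ and using the Cauchy--Schwarz inequality gives \eqref{ode}.

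Let $\Sigma=\{Q=1\}$ and $d\sigma=\delta(Q-1)d\xi$. In the coordinates $\xi=\rho\theta$, $\theta\in\Sigma$, on $\{Q>0\}$ we have $d\xi=2\rho^{d-1}d\rho\,d\sigma$ and
\[
-Q(D)=\partial_\rho^2+\frac{d-1}\rho\partial_\rho+\frac1{\rho^2}\Delta_\Sigma .
\]
Here $\Delta_\Sigma$ is the Laplace--Beltrami operator of the pseudo-Riemannian metric which $Q$ induces on $\Sigma$. With $\nu=(d-2)/2$, $G(y,\theta)=e^{\nu y}g(e^y\theta)$ and $\mathcal L=\Delta_\Sigma-\nu^2$, this gives
\[
\partial_y^2G+\mathcal LG=-e^{(\nu+2)y}(Q(D)g)(e^y\theta).
\]
The operator $\mathcal L$ is symmetric on $C_c^\infty(\Sigma)\subset L^2(d\sigma)$ and commutes with complex conjugation. By von Neumann's theorem it has a self-adjoint extension. For $|y|\le1$ the functions $G(y,\cdot)$ are smooth and supported in a fixed compact set, so they lie in the domain of this extension.

By the spectral theorem the extension is unitarily equivalent to multiplication by a real function $\kappa$ on some $L^2$ space. Apply \eqref{ode} at almost every point of the underlying measure space and integrate. We get
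\[
\|G(0,\cdot)\|_{L^2(d\sigma)}^2\lesssim\ell^{-1}\|g\|_2^2+\ell^3\|Q(D)g\|_2^2,
\]
which is the assertion.
\end{proof}

\begin{lem}\label{up2}
If $|z|=1$ and $\la\le1\le\mu$, then $\Gamma(\mu,\la)\lesssim\mu^{1/4}\la^{1/2}$.
\end{lem}

\begin{proof}
We estimate the adjoint. Let $h\in C_c^\infty$, and let $g$ be the Fourier transform of $w(Q/\mu)h$. Then $\|g\|_2+\mu^{-1}\|Q(D)g\|_2\lesssim\|h\|_2$. Consider
\[
\int w(|Q(\xi)+z|/\la)^2|g(\xi)|^2d\xi .
\]
The region $|Q+z|\ge1/4$ contributes $O(\la^4\|h\|_2^2)$. In the remaining region $3/4\le|Q|\le5/4$. By Lemma \ref{trace} it contributes at most a constant times
\[
\mu^{1/2}\|h\|_2^2\int_\R w(|t+z|/\la)^2dt\lesssim\mu^{1/2}\la\|h\|_2^2 .\qedhere
\]
\end{proof}

\section{Resolvent estimates}

\subsection{Dyadic decomposition}
Let $|z|=1$ and $\im z\ge0$. Choose $\psi\in C_c^\infty(1/2,2)$ with $\sum_{j\in\Z}\psi(2^jt)=1$ for $t>0$, and define
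\[
m_j(\xi)=-i\int\psi(2^jt)e^{it(Q(\xi)+z)}dt,\qquad T_j=m_j(D).
\]
If $\im z>0$, then $R_z=\sum_jT_j$, with convergence in the operator norm on $L^2$. The Fourier transform of the Gaussian shows that the kernel of $T_j$ is
\begin{equation}\label{Kj}
K_j(x)=c\int\psi(2^jt)\,t^{-d/2}e^{itz-iQ(x)/(4t)}dt,
\end{equation}
where $c\ne0$ depends only on $Q$. We set
\[
\omega_j=1+2^{-j},\qquad\mu_j=2^{-j}\omega_j,\qquad\alpha_j=2^{j(d-2)/2}\omega_j^{-1/2}.
\]

\begin{lem}\label{ker}
For every $n\ge1$,
\[
|m_j(\xi)|\lesssim_n2^{-j}w(2^{-j}|Q(\xi)+z|)^n,\qquad|K_j(x)|\lesssim_n\alpha_j\,w(Q(x)/\mu_j)^n .
\]
\end{lem}

\begin{proof}
The first bound follows by integration by parts in $t$. For the second, write $2^{-j}z=v+iv'$ and $h=2^jQ(x)/4$. Then
\[
K_j(x)=c\,2^{j(d-2)/2}\int\psi(t)t^{-d/2}e^{-v't}\,e^{i(vt-h/t)}dt .
\]
Every derivative of the amplitude $\psi(t)t^{-d/2}e^{-v't}$ is $O((1+v')^{-1})$. If $|h|\ge8(1+|v|)$, integration by parts gains any power of $|h|^{-1}$. If $|h|\le|v|/8$, it gains any power of $(1+|v|)^{-1}$. In the remaining case $1+|h|\sim1+|v|$, and van der Corput's lemma gains $(1+|v|)^{-1/2}$. Thus the integral is bounded by a constant times
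\[
(1+v')^{-1}(1+|v|)^{-1/2}\,w\big(h/(1+|v|)\big)^n.
\]
It remains to note that $1+|v|\le\omega_j\le(1+|v|)(1+v')$.
\end{proof}

We now recall Strichartz's restriction theorem \cite{St}; it is also the case $q=p'$ of \cite[Proposition 3.1]{JKL}. For $\frac{2d}{d+2}\le p_0\le\frac{2(d+1)}{d+3}$ and $t=\pm1$,
\begin{equation}\label{Str}
\int|\widehat f\,|^2\,\delta(Q-t)\,d\xi\lesssim|t|^{-\sigma}\|f\|_{p_0}^2,\qquad\sigma=1-d\Big(\frac1{p_0}-\frac12\Big).
\end{equation}
By scaling, \eqref{Str} holds for all real $t\neq0$. Note that $0\le\sigma\le\frac1{d+1}$.

\begin{prop}\label{pieces}
Let $p_0,\sigma$ be as in \eqref{Str} and $\beta_j=2^{-j/2}(1+2^j)^{-\sigma/2}$. For all $j,l\in\Z$,
\begin{gather}
\|T_jf\|_\infty\lesssim\alpha_j\|f\|_1,\qquad\|T_jf\|_2\lesssim\beta_j\|f\|_{p_0},\label{lin}\\
\|T_jf\cdot T_lg\|_2\lesssim\Gamma(\mu_j,2^l)\,\alpha_j\beta_l\,\|f\|_1\|g\|_{p_0}.\label{bil}
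\end{gather}
\end{prop}

\begin{proof}
The first bound is contained in Lemma \ref{ker}. By the same lemma,
\[
T_l=w(2^{-l}|Q(D)+z|)\,\widetilde T_l,
\]
where the multiplier of $\widetilde T_l$ is $O(2^{-l}w(2^{-l}|Q+z|))$. Plancherel's theorem and \eqref{Str} give
\[
\|\widetilde T_lg\|_2^2\lesssim2^{-2l}\|g\|_{p_0}^2\int_\R w(2^{-l}|t+z|)^2|t|^{-\sigma}dt\lesssim\beta_l^2\|g\|_{p_0}^2 .
\]
For the last step, treat $|t|\le(1+2^l)/4$ and $|t|>(1+2^l)/4$ separately. This proves \eqref{lin}. Finally, Lemma \ref{ker} and Minkowski's inequality yield
\[
\|T_jf\cdot T_lg\|_2\lesssim\alpha_j\|f\|_1\sup_y\|w(Q(\cdot-y)/\mu_j)\,T_lg\|_2 .
\]
Since multipliers commute with translations, the supremum is at most $\Gamma(\mu_j,2^l)\|\widetilde T_lg\|_2$.
\end{proof}

\subsection{Estimates at the vertices}

\begin{prop}\label{vert}
Let $(1/p,1/q)$ be $B'$, $H'$ or $C'$. Then
\[
\|R_zf\|_{q,\infty}\lesssim\|f\|_{p,q}
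\]
for $f\in L^1\cap L^\infty$, uniformly in $|z|=1$, $z\notin\R$.
\end{prop}

\begin{proof}
By complex conjugation we may assume $\im z>0$.

\smallskip
\noindent\textit{The point $B'$.}
Take $p_0=\frac{2d}{d+2}$ and $\gamma=\frac{d-2}2$. Then $\alpha_j\le2^{\gamma j}$ and $\beta_j=2^{-j/2}$. By Lemma \ref{up1},
\[
\Gamma(\mu_j,2^l)\,\alpha_j\lesssim2^{(l-j)/4}\omega_j^{1/4}\cdot2^{\gamma j}\omega_j^{-1/2}\le2^{(l-j)/4}2^{\gamma j}.
\]
So Proposition \ref{pieces} gives the hypotheses of Lemma \ref{sum} with $\delta=1/4$. The resulting exponents are $\frac1q=\frac{d-2}{2(d-1)}$ and $\frac1{p'}=\frac{(d-2)^2}{2d(d-1)}$, which is the point $B'$.

\smallskip
\noindent\textit{The points $H'$ and $C'$.}
Take $\gamma=\frac{d-1}2$, and let $p_0=\frac{2d}{d+2}$ for $H'$ and $p_0=\frac{2(d+1)}{d+3}$ for $C'$. For $j,l\le0$ we have $\alpha_j\sim2^{\gamma j}$, $\beta_j\sim2^{-j/2}$ and $1\le\mu_j\sim2^{-2j}$. Lemma \ref{up2} gives $\Gamma(\mu_j,2^l)\lesssim2^{(l-j)/2}$. Hence Lemma \ref{sum} applies, with $\delta=1/2$, to the family $\{T_j\}_{j\le0}$. The exponents are $\frac1q=\frac{d-1}{2d}$ and $\frac1{p'}=\frac{d-1}{dp_0'}$, which give $H'$ and $C'$ for the two values of $p_0$.

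For $j>0$, interpolation between the two bounds in \eqref{lin} shows that
\[
\|T_jf\|_{q_1}\lesssim2^{j(\frac d2(\frac1{p_1}-\frac1{q_1})-1)}\|f\|_{p_1}
\]
whenever $(1/p_1,1/q_1)$ is on the segment from $(1,0)$ to $(1/p_0,1/2)$. Our point is interior to this segment. At that point $\frac1p-\frac1q$ equals $\frac{2d-1}{d^2}$ or $\frac2{d+1}$, and both numbers are less than $\frac2d$. So $\sum_{j>0}T_j$ is bounded from $L^{p_1}$ to $L^{q_1}$ at nearby points of the segment on both sides. By real interpolation it maps $L^{p,q}$ to $L^q$.
\end{proof}

\subsection{Necessary conditions}\label{nec}
Assume \eqref{res}. Since $R_z$ maps $\cS$ onto itself for $z\notin\R$, we have
\begin{equation}\label{form}
\Big|\int R_zf\cdot g\Big|\lesssim\|f\|_{p,r}\|g\|_{q',s'},\qquad f,g\in C_c^\infty,\quad |z|=1,\ z\notin\R .
\end{equation}
We use only \eqref{form}. Its left side is symmetric in $f$ and $g$, so each condition on $(p,r,q,s)$ found below also holds for $(q',s',p',r')$.

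\subsubsection{Two examples}
Put $\tau(x)=\sqrt{Q(x)}$ on $\{Q>0\}$. By Lemma \ref{ker}, $\sum_jK_j$ converges uniformly on compact subsets of $\{Q>0\}$, and uniformly in $z$. So, as $z\to-1$ with $|z|=1$ and $\im z>0$, the kernel of $R_z$ converges there locally uniformly to $\mathcal K(\tau(x))$, where
\[
\mathcal K(\tau)=c\int_0^\infty t^{-d/2}e^{-i(t+\tau^2/(4t))}dt=c'\tau^{-\nu}H^{(2)}_\nu(\tau),\qquad\nu=\frac{d-2}2 .
\]
Here $c'\neq0$, and we have used the classical integral formula for the Hankel function $H_\nu^{(2)}$. This function has no positive zeros. Its asymptotics at $0$ and $\infty$ (see \cite{Wa}) give $\mathcal K(\tau)=e^{-i\tau}h(\tau)$, with $|h'(\tau)|\lesssim|h(\tau)|/\tau$ and
\[
|\mathcal K(\tau)|\sim\tau^{-(d-2)}\quad(\tau\le1),\qquad|\mathcal K(\tau)|\sim\tau^{-(d-1)/2}\quad(\tau\ge1).
\]

Let $\eta>0$ be a small constant. Suppose that $E,F$ are compact sets, $R>0$, and $\phi$ is a real function such that, for $x\in F$ and $y\in E$,
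\begin{equation}\label{pair}
\begin{gathered}
\tau(x)\sim R,\qquad\tau(x-y)-\tau(x)=O(\eta R),\\
\tau(x-y)-\tau(x)+\phi(y)=O(\eta).
\end{gathered}
\end{equation}
Then $\mathcal K(\tau(x-y))=\mathcal K(\tau(x))e^{i\phi(y)}(1+O(\eta))$. Define
\[
f=|E|^{-1/p}e^{-i\phi}\chi_E,\qquad g=|F|^{-1/q'}\frac{\overline{\mathcal K(\tau)}}{|\mathcal K(\tau)|}\chi_F .
\]
For $\eta$ small enough,
\begin{equation}\label{Lam}
\operatorname{Re}\iint\mathcal K(\tau(x-y))f(y)g(x)\,dy\,dx\gtrsim\Lambda:=|\mathcal K(R)|\,|E|^{1/p'}|F|^{1/q}.
\end{equation}

\smallskip
\noindent\textit{Example I.}
For $R>0$ and $N\ge4$, take $\phi=0$ and
\[
E=\{|y|\le\eta\min(1,R)/N\},\qquad F=\{R^2\le Q(x)\le2R^2,\ |x|\le NR\}.
\]
Since $|Q(x-y)-Q(x)|\le3\eta R\min(1,R)$, \eqref{pair} holds. Polar coordinates in $\R^k$ and $\R^{d-k}$ give $|F|\sim R^dN^{d-2}$. Hence
\begin{equation}\label{exI}
\Lambda\sim N^{\frac{d-2}q-\frac d{p'}}\times
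\begin{cases}R^{2-d(\frac1p-\frac1q)},&R\le1,\\ R^{\frac dq-\frac{d-1}2},&R\ge1.\end{cases}
\end{equation}

\noindent\textit{Example II.}
For $0<\theta\le1/4$, $L\ge1$ and $R=L\theta^{-2}$, take $\phi(y)=y_d$ and
\[
E=\{|\tilde y|\le\eta\theta^{-1},\ |y_d|\le\eta\theta^{-2}\},\qquad F=\{|\tilde x|\le\theta R,\ R\le x_d\le2R\}.
\]
On the convex set $F-E$ we have $\tau\sim R$, $\partial_d\tau=1+O(\theta^2)$ and $\nabla_{\tilde x}\tau=O(\theta)$. So \eqref{pair} holds. Here $|E|\sim\theta^{-(d+1)}$ and $|F|\sim L^d\theta^{-(d+1)}$, and hence
\begin{equation}\label{exII}
\Lambda\sim L^{\frac dq-\frac{d-1}2}\,\theta^{(d+1)(\frac1p-\frac1q)-2}.
\end{equation}

\subsubsection{The conditions on $p$ and $q$}
Apply \eqref{form} to mollifications of $f$ and $g$, let $z\to-1$, and then remove the mollification. This is legitimate because $F-E$ is a compact subset of $\{Q>0\}$. By \eqref{Lam} we get $\Lambda\lesssim1$. Now \eqref{exI}, \eqref{exII} and symmetry give all the inequalities in \eqref{hex}. This argument also excludes $L^p$-$L^q$ estimates in which $p$ or $q$ is $1$ or $\infty$.

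\subsubsection{The conditions on $r$ and $s$}
Take $M$ examples $(E_n,F_n,f_n,g_n)$, $1\le n\le M$, each with $\Lambda\sim1$. Translate each example as a whole, so that the $E_n$ are disjoint and the $F_n$ are disjoint. Apply \eqref{form} to mollifications of $\sum\epsilon_nf_n$ and $\sum\epsilon_ng_n$, and average over the signs $\epsilon_n=\pm1$. The cross terms disappear, and passing to the limit as above gives
\begin{equation}\label{M}
M\lesssim\Big\|\sum_nf_n\Big\|_{p,r}\Big\|\sum_ng_n\Big\|_{q',s'}.
\end{equation}
Call a sequence lacunary if it is comparable to a geometric progression with fixed ratio different from $1$. The first factor in \eqref{M} is $\sim M^{1/r}$ if $|E_n|$ is lacunary. The second is $\sim M^{1/s'}$ if $|F_n|$ is lacunary, and $\sim M^{1/q'}$ if all the $|F_n|$ are comparable. In every case below, $\Lambda\sim1$ by \eqref{exI} or \eqref{exII}.

\smallskip
\noindent\textit{The condition $r\le s$.} Use the following examples.
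\begin{itemize}
\item On $(B,B')$: Example I with $N=4$, $R=2^{-n}$.
\item On $(B',H')$: Example I with $N=2^{n+2}$, $R=1$.
\item On $(C,C')$: Example II with $\theta=2^{-n-2}$, $L=1$.
\end{itemize}
Both $|E_n|$ and $|F_n|$ are lacunary. So $M\lesssim M^{1/r+1/s'}$, which forces $r\le s$.

\smallskip
\noindent\textit{The condition $r\le q$.} Use the following examples.
\begin{itemize}
\item At $B'$: Example I with $N=2^{n+2}$, $R=N^{-(d-2)/d}$.
\item At $H'$: Example I with $N=2^{n+2}$, $R=2^{(M-n)(d-2)/d}$.
\item At $C'$: Example II with $\theta=2^{-n-2}$, $L=2^{(M-n)(d+1)/d}$.
\end{itemize}
Now $|E_n|$ is lacunary and the $|F_n|$ are comparable. So $M\lesssim M^{1/r+1/q'}$, which forces $r\le q$.

\smallskip
\noindent\textit{The condition $s=\infty$.} Use the following examples, without translating them.
\begin{itemize}
\item On $[H',C']$: Example II with $\theta=1/4$, $L=4^n$.
\item At $B'$: Example I with $R=2^{-n}$, $N=2^{M+2-n}$.
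\end{itemize}
Here $f_n=f$ does not depend on $n$, the $F_n$ are disjoint, and $|F_n|$ is lacunary. Testing \eqref{form} with $f$ and $\sum g_n$ gives $M\lesssim M^{1/s'}$. Thus $s=\infty$.

\smallskip
The remaining conditions in Theorem \ref{resthm} follow by symmetry.

\section{Proofs of Theorem \ref{resthm} and Theorem \ref{main}}

\subsection{Proof of Theorem \ref{resthm}}
Necessity was shown in Section \ref{nec}. For sufficiency, let first $|z|=1$ and $z\notin\R$. Proposition \ref{vert} gives the bound for $R_z$ at $B'$, $H'$ and $C'$. By duality, $R_z:L^{p,1}\to L^{q,p}$ at $B$, $H$ and $C$. In particular $R_z$ is of restricted weak type at all six vertices, and hence on all of $\mathfrak H$.

Both $p$ and $q$ vary along the edges $(B,B')$, $(C,C')$, $(B,H)$ and $(B',H')$. On these edges real interpolation gives $L^{p,r}\to L^{q,r}$ for every $r$. For the other points we use the inclusions
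\[
L^{p,\infty}\subset L^{p_1,1}+L^{p_2,1},\qquad L^{q_1,\infty}\cap L^{q_2,\infty}\subset L^{q,1},
\]
valid for $p_1<p<p_2$ and $q_1<q<q_2$. The second gives $L^{p,1}\to L^{q,1}$ on $(H,C)$. The first gives $L^{p,\infty}\to L^{q,\infty}$ on $(H',C')$. Using both, with the corners of a small rectangle, gives $L^{p,\infty}\to L^{q,1}$ in the interior of $\mathfrak H$. Since $L^{p,r}$ increases with $r$, all cases in the table follow.

By scaling, for every $z\notin\R$ we then have
\begin{equation}\label{scaled}
\|R_zf\|_{q,s}\lesssim|z|^{\frac d2(\frac1p-\frac1q)-1}\|f\|_{p,r}.
\end{equation}
The exponent of $|z|$ is at most $0$ on $\mathfrak H$. This proves \eqref{res} for $z\notin\R$. For real $z$, apply \eqref{res} with $z+i\e$ and let $\e\to0$. \qed

\subsection{Proof of Theorem \ref{main}}
If \eqref{Sob} holds uniformly, then $1/p-1/q=2/d$ by scaling, and \eqref{res} holds. So necessity follows from Theorem \ref{resthm}. Conversely, in cases (i)--(iii) the bound \eqref{scaled} is uniform in $z\notin\R$. Theorem \ref{main} is therefore a consequence of the next proposition.

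\begin{prop}\label{avg}
Let $1<q<\infty$, $1\le s\le\infty$, and let $X$ be a Lorentz space or $L^1$. Suppose that $\|R_zf\|_{q,s}\lesssim\|f\|_X$ for all $f\in\cS$, uniformly in $z\notin\R$. Then $\|u\|_{q,s}\lesssim\|P(D)u\|_X$ for $u\in\cS$, uniformly in $a$ and $b$.
\end{prop}

\begin{proof}
Write $P=P_1+iP_2$ with $P_1,P_2$ real. Then $P_2$ and $P_1-Q$ are affine. For $\e>0$, the function $t\mapsto(P_1+t|P_2|+i\e)^{-1}$ is bounded and holomorphic in the upper half-plane. Poisson's formula at $t=i$, the symmetry $t\to-t$, and conjugation give
\[
\frac1{P_1\pm i(|P_2|+\e)}=\frac1\pi\int_\R\frac1{P_1+tP_2\pm i\e}\,\frac{dt}{1+t^2}.
\]
Let $\chi_+$ and $\chi_-$ be the characteristic functions of $\{P_2\ge0\}$ and $\{P_2<0\}$, and set
\[
M_\e=\sum_\pm\frac{\chi_\pm}{P\pm i\e}=\sum_\pm\frac{\chi_\pm}\pi\int_\R\frac1{P_1+tP_2\pm i\e}\,\frac{dt}{1+t^2}.
\]
Completing the square, we have $P_1(\xi)+tP_2(\xi)=Q(\xi-\xi_t)+\rho_t$ with $\xi_t\in\R^d$ and $\rho_t\in\R$. So the multiplier under the integral is that of $R_{\rho_t\pm i\e}$, conjugated by a modulation.

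Each of $\chi_\pm$ is $0$, $1$, or the characteristic function of a half-space. By the boundedness of the Hilbert transform and real interpolation, $\chi_\pm(D)$ are uniformly bounded on $L^{q,s}$. Minkowski's inequality now yields
\begin{equation}\label{Me}
\|M_\e(D)f\|_{q,s}\lesssim\|f\|_X,\qquad f\in\cS,
\end{equation}
uniformly in $a$, $b$ and $\e$. Finally, $|M_\e P|\le1$, and $M_\e P\to1$ almost everywhere as $\e\to0$. Hence $M_\e(D)P(D)u\to u$ pointwise, and Fatou's lemma completes the proof.
\end{proof}

\section{Application to elliptic operators}
Much of the argument does not use the signature of $Q$. We record two consequences for $Q(\xi)=|\xi|^2$.

The first concerns the points $C$ and $C'$. There Guti\'errez \cite{Gu} proved the restricted weak type bound for the resolvent of the Laplacian; see also \cite{KL}.

\begin{thm}
Let $d\ge3$, $Q(\xi)=|\xi|^2$ and $1\le r,s\le\infty$. At $C'$, the estimate \eqref{res} holds if and only if $r\le q$ and $s=\infty$. At $C$, it holds if and only if $r=1$ and $s\ge p$. In particular, $(-\Delta+z)^{-1}$ is of weak type $(p,q)$ at $C'$, uniformly for $|z|\ge1$, $z\notin\R$.
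\end{thm}

\begin{proof}
In Sections 2 and 3 the indefiniteness of $Q$ is used only in Lemma \ref{up1}, in Example I, and in \eqref{Str}. The first two play no role at $C'$. At that point \eqref{Str} is needed only for $p_0=\frac{2(d+1)}{d+3}$, where it is the Stein--Tomas theorem \cite{Ste}. So the proofs of sufficiency and necessity at $C'$ apply unchanged. Duality gives the statement at $C$.
\end{proof}

The second concerns lower order terms. Ren, Xi and Zhang \cite{RXZ} proved restricted weak type uniform Sobolev inequalities at the elliptic endpoints for $d\ge4$. They left the case $d=3$ open, because the Littlewood--Paley inequality is unavailable there. Averaging avoids this difficulty.

\begin{thm}
Let $d=3$ and $P(D)=-\Delta+a\cdot D+b$. Uniformly in $a\in\C^3$ and $b\in\C$,
\[
\|u\|_{3,\infty}\lesssim\|P(D)u\|_1,\qquad\|u\|_\infty\lesssim\|P(D)u\|_{3/2,1},\qquad u\in\cS(\R^3).
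\]
\end{thm}

\begin{proof}
The kernel of $R_z$ is bounded in absolute value by $(4\pi|x|)^{-1}$. Thus $R_z:L^1\to L^{3,\infty}$ uniformly in $z\notin\R$. The proof of Proposition \ref{avg} is valid for this $Q$ and gives the first estimate. By \eqref{Me} and duality, $\|M_\e(D)f\|_\infty\lesssim\|f\|_{3/2,1}$. Letting $\e\to0$ gives the second.
\end{proof}

\end{document}
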